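\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}

\newcommand{\ov}{\overline}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\girth}{\mathrm{girth}}

\begin{document}

\title[Residually finite non-exact groups by elementary means]{An elementary construction of residually finite non-exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of Osajda's theorem that a finitely generated graphical small cancellation group can be both residually finite and non-exact.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A finitely generated group is called \emph{exact} when its reduced $C^{\ast}$--algebra is exact. This happens precisely when the group has Yu's property A \cite{GK,HR,Oz}. Gromov \cite{Gro} found the first groups for which it fails. Osajda produced further ones by graphical small cancellation \cite{Osa20}, and showed in \cite{Osa18} that they can be made residually finite, settling \cite[Problem 10.4.6]{BO}. This note gives an elementary proof of the latter result.

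\begin{mtheorem}[Osajda]
For every $\lambda\in(0,1/6]$ there is an infinite graphical $C'(\lambda)$--small cancellation presentation, on a finite generating set, whose group is residually finite and non-exact.
\end{mtheorem}

The proof in \cite{Osa18} starts from the labelling theorem of \cite{Osa20}, since simplified by Esperet and Giocanti \cite{EG}. It cubulates the groups given by finitely many of the relators, using Wise's cubical small cancellation theory \cite{Wise}, and deduces their residual finiteness from Agol's theorem \cite{Agol}. We know of no earlier proof that avoids such results. Here the finite quotients are written down as permutation actions. No hyperbolic groups, cube complexes or van Kampen diagrams occur, and no result of \cite{Osa18,Osa20} is assumed. Besides coverings of graphs and the description of exactness recalled in Section~\ref{s:graphs}, we use only that free groups are residually finite and that Sanov's two matrices generate a free group.

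The outline is the following. As in \cite{Osa18}, the relators are finite covers of labelled graphs $\Delta_1,\Delta_2,\ldots$ with short overlaps, and each is taken deep enough to die in the finite quotients found before it. The difficulty is to find enough quotients that kill the \emph{earlier} relators. We do this in two steps. First, we build finite Cayley graphs $Y_n$ containing covers of $\Delta_1,\ldots,\Delta_n$, so that the cover of each $\Delta_i$ eventually stops changing with $n$. Second, we pass to $\mathbb Z_2$--homology covers. There a shortest word can be cut into segments lying in these subgraphs, and one transposition per segment gives an action in which the word survives.

Several ingredients have known sources. The first step modifies the canonical completion of Haglund and Wise \cite{HW}, in the form given to it by Shepherd \cite{She}, where an imitator follows a walker. Our modification is to forget part of the imitator's position. Homology covers serve as relators in \cite{Wise,Osa20,Osa18}, and their use to control intersections comes from proofs of the Ribes--Zalesski\u{\i} theorem such as \cite{AS}. The labelling is obtained by Rosenfeld's counting method \cite{Ros}, as in \cite{EG}, applied to the graphs of Margulis \cite{Mar}. That large girth obstructs property A is due to Willett \cite{Wil}.

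Section~\ref{s:prel} contains the labelling and the lemmas on homology covers. In Section~\ref{s:constr} we construct the graphs $Y_n$ by induction and prove the Main Theorem.

\section{Preliminaries}
\label{s:prel}

\subsection{Graphs}
\label{s:graphs}
Graphs may have multiple edges. A path is \emph{reduced} if it does not backtrack, and $|p|$ is the length of a path $p$. Balls are regarded as induced subgraphs, so a ball of radius $r$ is a tree if the girth exceeds $2r+1$. An \emph{$S$--labelling} assigns letters of $S\cup S^{-1}$ to directed edges, with inverse letters on opposite edges and distinct letters on distinct edges leaving a vertex. Covers carry the pulled-back labelling.

If a group $G$ with a finite generating set $S$ is exact, then by \cite{GK,HR,Oz} there are a radius $R$ and probability measures $\xi_x$ on $G$, for $x\in G$, such that $\xi_x$ is supported in the $R$--ball about $x$, and $\|\xi_x-\xi_y\|_1<1$ whenever $x,y$ are adjacent in $\Cay(G,S)$.

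\begin{lemma}[cf.\ \cite{Wil}]
\label{l:A}
If $\Cay(G,S)$ has finite $4$--regular subgraphs of arbitrarily large girth, then $G$ is non-exact.
\end{lemma}
\begin{proof}
Suppose that $R$ and $\xi$ exist, and take such a subgraph $\Theta$ whose girth exceeds the size of the $R$--ball of $G$. For $g\in G$ and $t\geqslant0$, the set $E=\{x\in V(\Theta)\mid \xi_x(g)>t\}$ spans a forest in $\Theta$, so at least $2|E|$ edges of $\Theta$ leave it. Integrating over $t$ and summing over $g$ gives
\[
\sum_{xy\in E(\Theta)}\|\xi_x-\xi_y\|_1\geqslant 2|V(\Theta)|=|E(\Theta)|,
\]
a contradiction.
\end{proof}

\subsection{Graphical small cancellation}
\label{s:sc}
Let $S$ be finite, and let $\Theta_1,\Theta_2,\ldots$ be finite connected simplicial $S$--labelled graphs without separating edges. The \emph{graphical presentation} $\langle S\mid\Theta_1,\Theta_2,\ldots\rangle$ defines the quotient of the free group $F(S)$ by the labels of all closed paths in these graphs. A reduced path in $\Theta_i$ is a \emph{piece} if its label can also be read along a path in $\bigsqcup_j\Theta_j$ that is not its image under a label-preserving automorphism of $\Theta_i$. The presentation is \emph{$C'(\lambda)$--small cancellation} if, for all $i$, every piece in $\Theta_i$ is shorter than $\lambda\,\girth(\Theta_i)$. These are the conventions of \cite{Osa18}.

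Since the girth can be increased later by taking covers, the following weak labelling result is enough.

\begin{lemma}
\label{l:label}
There are a finite set $S$ and finite connected $4$--regular $S$--labelled graphs $\Delta_1,\Delta_2,\ldots$ such that, for every $i$, the label of a reduced path of length $i$ in $\Delta_i$ is read along no other path in $\bigsqcup_j\Delta_j$.
\end{lemma}
\begin{proof}
The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. Let $V_n$ be its image in $\mathrm{SL}_2(\mathbb Z/5^n)$, and put $\Delta_n=\Cay(V_n,\{a,b\})$. Then $|V_n|\leqslant625^n$. A word of length at most $n$ has entries of absolute value at most $3^n$, so $\girth(\Delta_n)>n$.

We define a function $f$ on $\bigsqcup_nV_n$ with values in a set of size $2\cdot10^8$, and label the edge from $x$ to $xs$, for $s\in\{a,b\}$, by $(f(x),s,f(xs))$. Suppose that $f$ is defined on $V_1,\ldots,V_{n-1}$. For $U\subseteq V_n$, call an extension of $f$ to $U$ \emph{bad} if there are $i\leqslant n$, a reduced word $w$ of length $i$ in $a,b$, and distinct vertices $x\in V_n$, $y\in V_i$, such that $f$ is defined and takes the same sequence of values along the two paths reading $w$ from $x$ and from $y$. Let $g(U)$ count the \emph{good} (not bad) extensions. It suffices to show that $g(V_n)>0$. As $g(\emptyset)=1$, this follows from the inequality
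\[
g(U)\geqslant10^8\,g(U\setminus\{v\})\qquad(v\in U),
\]
which we prove by induction on $|U|$.

Consider a bad extension to $U$ that is good on $U\setminus\{v\}$. Exchanging $x$ and $y$ if necessary, we may assume that $v$ lies on the path from $x$. For given $i$, there are at most $4^i(i+1)625^i\leqslant5000^i$ choices of $w$, of the position of $v$ on this path, and of $y$. They determine $x$.

For each choice there is a set $J\subseteq U$, with $v\in J$ and $|J|\geqslant(i+1)/2$, such that the values on $J$ are determined by the remaining values. If $i<n$, take the vertices of the path from $x$. If $i=n$, the two paths are at different vertices at each moment, so the required equalities divide at least $n+1$ vertices into classes of size at least two. Omit from each class one vertex other than $v$, and let $J$ consist of the rest.

By induction, each choice therefore accounts for at most $g(U\setminus J)\leqslant10^{-4(i-1)}g(U\setminus\{v\})$ extensions. Since $\sum_{i\geqslant1}5000^i\,10^{-4(i-1)}=10^4$, we get $g(U)\geqslant(2\cdot10^8-10^4)\,g(U\setminus\{v\})$.
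\end{proof}

\subsection{Homology covers}
\label{s:hom}
For a finite connected graph $Y$, let $Y'$ be the cover corresponding to the kernel of $\pi_1(Y)\to H_1(Y;\mathbb Z_2)$. We write $Y''$ and $Y'''$ for the iterates. For a path $p$, let $[p]$ be the set of edges that $p$ traverses an odd number of times. We use three standard facts.
\begin{itemize}
\item Two paths in $Y'$ with a common origin have a common end if and only if their projections $p,q$ satisfy $[p]=[q]$.
\item Consequently, each component of the preimage of a connected subgraph $X\subseteq Y$ is a copy of $X'$.
\item If a forest contains $[p]$ and the ends of $p$, then it contains a reduced path $q$ with the same ends and with $[q]=[p]$.
\end{itemize}

A \emph{system of cells} in $Y$ is a family of connected subgraphs covering all edges, each given a \emph{level} $i\geqslant1$, such that a cell of level $i$ has girth at least $10i$ and shares no reduced path of length $i$ with another cell. In particular, distinct cells intersect in a forest. The components of the preimages of cells form a system of cells in $Y'$, and hence in $Y''$. Note that distinct cells that meet have distinct projections.

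\begin{lemma}
\label{l:meet}
Let $Y$ have a system of cells. Let $X$ be a cell of $Y''$ of level $i$, and let $X_1,X_2$ be cells of $Y''$ different from $X$.
\begin{enumerate}
\item[(a)] Any two vertices of $X\cap X_1$ are joined in $X\cap X_1$ by a path of length less than $i$.
\item[(b)] If $X_1$ meets $X_2$, then any vertices $x\in X\cap X_1$ and $y\in X\cap X_2$ are at distance less than $2i$ in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Bars denote projections to $Y'$.

(a) Join the two vertices by a path $p$ in $X$ and by a path $p_1$ in $X_1$. Then $[\ov p]=[\ov p_1]$ lies in the forest $\ov X\cap\ov X_1$. Hence it equals $[q]$ for a reduced path $q$ in this forest, and $|q|<i$. The lift of $q$ is the required path. The same argument proves (a) for the cells of $Y'$.

(b) Join $x$ to $y$ by a path $p$ in $X$ and by a path in $X_1\cup X_2$. As before, $[\ov p]$ lies in $(\ov X\cap\ov X_1)\cup(\ov X\cap\ov X_2)$. By (a) for $Y'$, this is a union of two trees of diameter less than $i$. If they meet, the union lies in a ball of radius $i$ in $\ov X$. So in any case it is a forest whose reduced paths have length less than $2i$. Thus $[\ov p]=[q]$ for such a path $q$, and the lift of $q$ joins $x$ to $y$ in $X$.
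\end{proof}

The next lemma will supply the finite quotients.

\begin{lemma}
\label{l:perm}
Let $Y$ have a system of cells. Let $p$ be a reduced path of positive length in $Y''$ such that every subpath of $p$ lying in a cell $X$ lifts to a geodesic in $X'$. Then one can assign to each edge $e$ of $Y''$ a permutation $\tau_e$ of $\{0,\ldots,|p|\}$, with $\tau_e^2=1$, so that the permutations assigned to the edges of any one cell commute, and the product along $p$ moves $0$.
\end{lemma}
\begin{proof}
Write $p=p_1\cdots p_m$, where each $p_j$ is the longest initial segment of the remaining path that lies in a single cell. Choose such a cell $X_j$, and let $i_j$ be its level. We mark an edge $e_j\in[p_j]$ as follows.

If $|p_j|\leqslant4i_j$, call $p_j$ \emph{short}. It is then a simple path, and we let $e_j$ be its first edge. Otherwise call $p_j$ \emph{long}, and choose $e_j\in[p_j]$ contained in neither of the two balls of radius $2i_j$ in $X_j$ about the ends of $p_j$. Such an edge exists. Indeed, the union of the two balls is a forest, because $\girth(X_j)>8i_j+1$. If it contained $[p_j]$, then $[p_j]=[q]$ for a path $q$ of length at most $4i_j$, and the lift of $p_j$ to $X_j'$ would not be a geodesic.

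We claim that \emph{no cell contains both $e_j$ and $e_{j+1}$}. Suppose that $X$ does. Let $v$ be the first vertex and $f$ the first edge of $p_{j+1}$. By maximality of $p_j$, we have $f\notin X_j$, so $X_j\neq X_{j+1}$. If $p_{j+1}$ is short, then $f=e_{j+1}\in X$. If it is long, then $X=X_{j+1}$: otherwise Lemma~\ref{l:meet}(b), applied to $X_{j+1}$ and the cells $X_j,X$, would put both ends of $e_{j+1}$ within $2i_j'$ of $v$, where $i_j'=i_{j+1}$. So $f\in X$ in both cases, whence $X\neq X_j$ and $v\in X\cap X_j$.

By Lemma~\ref{l:meet}(a), each end of $e_j$ is joined to $v$ in $X\cap X_j$ by a reduced path of length less than $i_j$. Hence $p_j$ is short, and one of these paths has the same ends as $p_j$. Since $\girth(X_j)>5i_j$, that path is $p_j$. Thus $p_jf$ lies in $X$, contrary to maximality. The claim follows.

Let $\tau_e$ be the product of the transpositions $(j-1\;\;j)$ over all $j$ with $e_j=e$. By the claim, the transpositions belonging to the edges of one cell are pairwise disjoint. So $\tau_e^2=1$, and the required commutations hold. The product along $p_j$ is the product of the disjoint transpositions $(k-1\;\;k)$ with $e_k\in[p_j]$, and therefore sends $j-1$ to $j$. Hence the product along $p$ sends $0$ to $m$.
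\end{proof}

\section{The construction}
\label{s:constr}

We may assume that $\lambda\leqslant1/10$. Take $S$ and $\Delta_i$ from Lemma~\ref{l:label}, and discard any unused letters. Let $F=F(S)$ act on the left on the tree $T=\Cay(F,S)$.

A \emph{sheet of level $i$} is a subtree $\Sigma\subseteq T$ with a label-preserving covering map $\pi_\Sigma\colon\Sigma\to\Delta_i$. For any vertices $v\in T$ and $x\in\Delta_i$, there is exactly one sheet with $\pi_\Sigma(v)=x$. In particular, $F$ permutes the sheets of each level transitively. By Lemma~\ref{l:label}, a sheet of level $i$ shares no reduced path of length $i$ with another sheet. So $\Sigma$ determines $\pi_\Sigma$, and the stabilizer $H_\Sigma\leqslant F$ is the deck group of $\pi_\Sigma$.

A \emph{colouring} is a partition of $V(T)$ into finitely many classes, permuted by $F$, that refines the partition by parity of word length. We write $c(v)$ for the class, or \emph{colour}, of $v$. The elements fixing every colour form a finite index normal subgroup $K(c)$ of $F$. The \emph{type} of the edge from $u$ to $us$ is the triple $(c(u),s,c(us))$, identified with $(c(us),s^{-1},c(u))$. By parity, distinct edges at a vertex have distinct types. We say that $c$ \emph{resolves level $i$} if, in each sheet $\Sigma$ of level $i$, vertices of the same colour have the same image under $\pi_\Sigma$.

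\begin{lemma}
\label{l:trap}
Suppose that $c$ resolves level $i$. Let $\Sigma$ be a sheet of level $i$, and let $p$ be a reduced path in a sheet of higher level. If the type of every edge of $p$ occurs in $\Sigma$, then $|p|<i$.
\end{lemma}
\begin{proof}
Send each vertex of $p$ to the image under $\pi_\Sigma$ of a vertex of $\Sigma$ with the same colour. This gives a path in $\Delta_i$ with the same label as $p$. Now apply Lemma~\ref{l:label}.
\end{proof}

We shall construct colourings $c_0,c_1,\ldots$, each refining the previous one. Put $K_n=K(c_n)$ and $Y_n=T/K_n$, a finite Cayley graph. The construction uses the following data, for $n\geqslant1$.
\begin{itemize}
\item The integers $D_0=1$ and $D_n=2D_{n-1}+n$.
\item A finite index normal subgroup $L_n\lhd F$, chosen once $c_{n-1}$ is known. It contains no nontrivial element of length at most $n/\lambda$, and it acts trivially on every $F$--set with at most $n\,|V(Y_{n-1}'')|$ points. It exists because $F$ is finitely generated and residually finite.
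\item For a sheet $\Sigma$ of level $n$, the intersection $N_\Sigma$ of the kernels of all homomorphisms $H_\Sigma\cap K_n\to\mathrm{Sym}(4^n)$. It is defined once $c_n$ is known, and has finite index in $H_\Sigma$.
\end{itemize}
Call a refinement $c$ of $c_n$ \emph{$n$--admissible} if, for every sheet $\Sigma$ of level $i\leqslant n$, the colourings $c$ and $c_i$ induce the same partition of $V(\Sigma)$, and $N_\Sigma\leqslant K(c)$. We require the following.
\begin{enumerate}
\item[$(A_n)$] The colouring $c_n$ is $n$--admissible.
\item[$(B_n)$] If $u,v$ lie in a sheet $\Sigma$ of level $n$ and $c_n(u)=c_n(v)$, then $vu^{-1}\in H_\Sigma\cap L_n$.
\item[$(C_n)$] Let $u\neq v$ lie in a sheet of level greater than $n$. If $d(u,v)\leqslant D_n$, then $c_n(u)\neq c_n(v)$. If $d(u,v)=D_n$, then the colours $c_n(u)$ and $c_n(v)$ do not both occur in any one sheet of level at most $n$.
\end{enumerate}
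Conditions $(B_n)$ and $(C_n)$ pass to refinements of $c_n$, and $(B_n)$ implies that level $n$ is resolved.

\subsection{Induction basis}
\label{s:basis}
Let $c_0$ be the partition by parity. There are no sheets of level $0$, and adjacent vertices have different colours. So $(A_0)$, $(B_0)$ and $(C_0)$ hold.

\subsection{Inductive step}
\label{s:step}
Suppose that $c_0,\ldots,c_n$ satisfy the conditions. We obtain $c_{n+1}$ by repeating one operation.

Let $c$ be an $n$--admissible colouring, let $P$ be a subtree of a sheet of level greater than $n$, and let $L\leqslant K(c)$ be a subgroup preserving $P$ such that $Z=P/L$ is finite. The graph $Z$ inherits colours and types. Each type $t$ acts on $V(Z)$ by exchanging the two ends of every edge of type $t$ and fixing the other vertices. As $T$ is a tree, the quotient map $V(P)\to V(Z)$ extends uniquely to a map $z\colon V(T)\to V(Z)$ such that
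\begin{equation}
\label{e:rule}
z(v)=t(z(u))\quad\text{for every edge $uv$ of $T$, where $t$ is its type.}
\end{equation}
Thus $z$ is the position of an imitator in $Z$, who copies each step of a walker in $T$ when possible and otherwise stays put.

For a colour $\gamma$, let $Z_\gamma$ be the subgraph of $Z$ consisting of all vertices, and of those edges whose type occurs in some sheet of level at most $n$ containing the colour $\gamma$. We record the imitator's position only up to motion in this subgraph. Put
\[
\kappa(v)=\bigl(c(v),\ \text{the component of $z(v)$ in $Z_{c(v)}$}\bigr),
\]
and declare that $c^+(u)=c^+(v)$ if $\kappa(gu)=\kappa(gv)$ for all $g\in F$.

\begin{lemma}
\label{l:refine}
The partition $c^+$ is an $n$--admissible colouring refining $c$. Moreover, if $u\in P$, $v\in T$ and $c^+(u)=c^+(v)$, then $d_Z(z(u),z(v))<D_n$. If also $v\in P$, then $v\in Lu$.
\end{lemma}
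\begin{proof}
A solution of \eqref{e:rule} is determined by its value at one vertex. So there are finitely many solutions, and $K(c)$ permutes them. Hence $z$ and $\kappa$ are invariant under a finite index subgroup of $F$, and $c^+$ is a colouring. Clearly it refines $c$.

Let $\Sigma$ be a sheet of level $i\leqslant n$. If $u,v\in\Sigma$ both have colour $\gamma$, then along the path from $u$ to $v$ the imitator moves inside $Z_\gamma$, so $\kappa(u)=\kappa(v)$. The same applies to $gu,gv\in g\Sigma$. Thus $c^+$ and $c$ induce the same partition of $V(\Sigma)$.

Since $c$ is $n$--admissible, $H_\Sigma\cap K_i$ preserves the types of the edges of $\Sigma$. Fix $v\in\Sigma$, and let $h\in H_\Sigma\cap K_i$ act on $V(Z)$ by applying in turn the types along the path from $v$ to $hv$. This is a right action. Each orbit lies in a component of the subgraph of $Z$ formed by the types occurring in $\Sigma$. By Lemma~\ref{l:trap}, such a component has no reduced path of length $i$, so it has fewer than $4^i$ vertices. Therefore every $h\in N_\Sigma$ acts trivially, and $z(hv)=z(v)$. As $h\in K(c)$, the map $z\circ h$ also solves \eqref{e:rule}. So $z\circ h=z$, and $\kappa\circ h=\kappa$. The same holds for each conjugate $ghg^{-1}\in N_{g\Sigma}$, whence $h\in K(c^+)$. This proves admissibility.

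Finally, let $u\in P$. A reduced path of length $D_n$ in $Z_{c(u)}$ starting at $z(u)$ would lift to a path in $P$ starting at $u$. By the definition of $Z_{c(u)}$, the colour of its end would occur together with $c(u)$ in a sheet of level at most $n$, contrary to $(C_n)$. So every vertex of the component of $z(u)$ is the image of a vertex of $P$ at distance less than $D_n$ from $u$. By $(C_n)$ again, $z(u)$ is the only vertex of colour $c(u)$ in this component. Both remaining assertions follow.
\end{proof}

We first apply the operation with $c=c_n$, with $P$ a sheet of level $n+1$, and with $L=H_P\cap K_n\cap L_{n+1}$. By Lemma~\ref{l:refine}, the resulting colouring satisfies $(B_{n+1})$ on $P$, and hence on all translates of $P$. This colouring and its refinements resolve all levels up to $n+1$.

Next, consider the reduced paths of length $D_{n+1}$ that lie in sheets of level greater than $n+1$. They fall into finitely many $F$--orbits. For each orbit in turn, we apply the operation to the current colouring, with $P$ a path from the orbit and $L=1$. Let $c_{n+1}$ be the final colouring. It is $n$--admissible, and admissibility at level $n+1$ holds by definition. So we have $(A_{n+1})$ and $(B_{n+1})$.

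Sheets have no leaves, so it suffices to check $(C_{n+1})$ for vertices of one of the chosen paths $P$. These have distinct colours by Lemma~\ref{l:refine}. Let $u,v$ be the ends of $P$, and suppose that a sheet $\Sigma$ of level at most $n+1$ contains vertices $u_1,v_1$ with the colours $c_{n+1}(u),c_{n+1}(v)$. Let $z$ be the map used for $Z=P$. Lemma~\ref{l:refine} gives $d(u,z(u_1))<D_n$ and $d(v,z(v_1))<D_n$. Along the path from $u_1$ to $v_1$, the imitator crosses only edges whose types occur in $\Sigma$. So $d(z(u_1),z(v_1))<n+1$ by Lemma~\ref{l:trap}. Then $d(u,v)<2D_n+n+1=D_{n+1}$, a contradiction. The induction is complete.

\subsection{Proof of Main Theorem}
\label{s:proof}
Let $\Sigma$ be a sheet of level $i\leqslant n$. If $k\in K_n$ takes some vertex of $\Sigma$ into $\Sigma$, then $k\in H_\Sigma\cap L_i$, by $(B_i)$. Hence the image of $\Sigma$ in $Y_n$ is a copy of
\[
\Lambda_{i,n}=\Sigma/(H_\Sigma\cap K_n).
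\]
This is a finite normal cover of $\Delta_i$, independent of the choice of $\Sigma$. The labels of its closed paths lie in $L_i$, so its girth exceeds $i/\lambda\geqslant10i$. If the image of another sheet shares a reduced path of length $i$ with the image of $\Sigma$, then a $K_n$--translate of that sheet shares such a path with $\Sigma$, and the two images coincide. Thus, once $\Delta_1,\ldots,\Delta_n$ use all letters of $S$, the images of the sheets of level at most $n$ form a system of cells in $Y_n$.

The groups $H_\Sigma\cap K_n$ decrease with $n$, and by $(A_n)$ they all contain the finite index subgroup $N_\Sigma$. So $\Lambda_{i,n}$ equals a fixed graph $\Lambda_i$ for all large $n$. We put
\[
\Theta_i=\Lambda_i''',\qquad G=\langle S\mid\Theta_1,\Theta_2,\ldots\rangle.
\]
Each $\Theta_i$ is a finite normal cover of $\Delta_i$ of girth greater than $i/\lambda$. In particular, it is simplicial and $4$--regular, and so has no separating edge. By Lemma~\ref{l:label}, the label of a reduced path of length at least $i$ in $\Theta_i$ is read only along images of that path under deck transformations. So pieces in $\Theta_i$ are shorter than $i$, and the presentation is $C'(\lambda)$--small cancellation.

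Call a reduced word $w$ \emph{taut} if every path in $\bigsqcup_i\Theta_i$ labelled by a subword of $w$ is a geodesic.

\begin{lemma}
\label{l:taut}
Every nonempty taut word $w$ is nontrivial in some finite quotient of $G$.
\end{lemma}
\begin{proof}
Choose $n\geqslant|w|$ so large that $\Delta_1,\ldots,\Delta_n$ use all letters, and $\Lambda_{i,n}=\Lambda_i$ for all $i\leqslant|w|$. Let $p$ be a path labelled $w$ in the Cayley graph $Y_n''$. A subpath of $p$ in a cell $X$ of level $i$ lifts to a geodesic in $X'$. For $i\leqslant|w|$ this holds because $X'=\Theta_i$ and $w$ is taut. For $i>|w|$ it holds because the girth is at least $10i$.

Take the permutations $\tau_e$ from Lemma~\ref{l:perm}, and let $F$ act on the right on the finite set $\Omega=V(Y_n'')\times\{0,\ldots,|w|\}$ by
\[
(y,j)\cdot s=(ys,\tau_e(j)),
\]
where $e$ is the edge leaving $y$ with label $s\in S\cup S^{-1}$. Then $w$ acts nontrivially. It remains to show that the label $r$ of a closed path in any $\Theta_i$ acts trivially.

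If $i>n$, this holds because $r\in L_i$ and $|\Omega|\leqslant i\,|V(Y_{i-1}'')|$. If $i\leqslant n$, then $\Theta_i$ covers $\Lambda_{i,n}'''$. So $r$ labels a closed path $q$ in a cell of $Y_n''$ with $[q]=\emptyset$. The left action of $F$ on $Y_n''$ is vertex-transitive and permutes the cells, so such a path starts at every vertex. The permutations along $q$ commute, have square $1$, and each edge is traversed an even number of times. Hence their product is trivial.
\end{proof}

A shortest word representing a nontrivial element of $G$ is nonempty and taut. So $G$ is residually finite, by Lemma~\ref{l:taut}.

The label of a geodesic in $\Theta_j$ is taut as well. Indeed, a path in $\Theta_i$ labelled by one of its subwords is either an automorphic image of a subpath of the geodesic, or a piece, and pieces are shorter than half the girth. By Lemma~\ref{l:taut}, the label-preserving map $\Theta_j\to\Cay(G,S)$ is therefore injective. Thus $\Cay(G,S)$ has finite $4$--regular subgraphs of arbitrarily large girth, and $G$ is non-exact by Lemma~\ref{l:A}. \qed

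\end{document}
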